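\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\rc}{\mathrm{RC}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\numberwithin{equation}{section}

\begin{document}
\title[Relational complexity of primitive groups]{On the maximum relational complexity\\ of primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Del Valle, Gill and Spiga asked how large the relational complexity of a primitive group of degree $n$ can be in each O'Nan--Scott family, and showed that the bound $\log_2 n+1$ is sharp for affine groups. We prove that almost simple groups have relational complexity at most $(1+o(1))\log_2 n$, with three families of exceptions: alternating groups on subsets, $\mathrm{PSL}_d(3)$ on $1$-spaces with $d$ even, and certain orthogonal groups over $\mathbb{F}_3$ on non-singular $1$-spaces. In the last two families the relational complexity is $2\log_3 n+O(1)$. We deduce bounds for all primitive groups that are not large-base. We also show that $\mathrm{GL}_d(2)$ has relational complexity exactly $k(d-k)+1$ on $k$-spaces when $8\le k\le d-8$.
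\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. Roughly speaking, its relational complexity is the smallest $r$ for which one can decide whether two tuples lie in the same $G$-orbit by inspecting $r$ entries at a time. Cherlin~\cite{Cherlin} proposed to describe the primitive groups for which this number is very small, and those for which it is very large. The classification of those with the smallest value, two, was completed in~\cite{GLieSp}. Here we study the largest values.

We begin with the definitions. For $I,J\in\Omega^m$ and $r\le m$, write $I\sim_r J$ if each $r$-subtuple of $I$ is mapped to the corresponding subtuple of $J$ by some element of $G$. The \defn{relational complexity} $\rc(G)$ is the least $r\ge2$ such that $I\sim_rJ$ implies $I\sim_mJ$, for all $m\ge r$ and $I,J\in\Omega^m$. A set $\Lambda$ of points is \defn{independent} if each $\lambda\in\Lambda$ has a \defn{witness}, that is, an element of $G$ moving $\lambda$ and fixing the other points of $\Lambda$. The largest size of an independent set is the \defn{height} $\H(G)$. Height does not increase on passing to a subgroup, and for $G\ne1$ we have, by~\cite[Lemma~2.1]{GLS},
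\begin{equation}\label{eq:rch}
\rc(G)\le\H(G)+1.
\end{equation}
A primitive group is \defn{large-base} if it lies between $\Alt(m)^\ell$ and $\Sym(m)\wr\Sym(\ell)$, in the product action built from the action of $\Sym(m)$ on $k$-subsets. Logarithms are to the base $2$ unless another base is shown, and all implied constants are absolute.

Suppose that $G$ is primitive of degree $n$ and is not large-base. Gill, Lod\`a and Spiga~\cite{GLS} proved that $\rc(G)<9\log n+1$, and Kelsey and Roney-Dougal~\cite{KR} improved this to $5\log n+1$. Del Valle, Gill and Spiga~\cite{dVGS} then asked for the true maximum in each family of the O'Nan--Scott theorem, and for the groups that attain it. They settled the affine family, where $\rc(G)\le\log n+1$ with equality infinitely often. No such bound holds for almost simple groups: Freedman, Kelsey and Roney-Dougal~\cite{FKR} showed that, for even $d\ge4$, the group $\PSL_d(3)$ has relational complexity $2d-2$ on $1$-spaces, which is about $1.26\log n$.

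\subsection{Main results}
Our first theorem says that this example is extremal up to an additive constant, and lists the almost simple groups that can exceed the affine bound by a constant factor.

\begin{theorem}\label{thm:1}
There is an absolute constant $C$ with the following property. Let $G$ be an almost simple primitive group of degree $n$ on $\Omega$, and suppose that
$$\rc(G)>\log n+C(\log n)^{2/3}.$$
Then one of the following holds:
\begin{enumerate}
\item\label{it:alt} $G=\Alt(m)$, acting on $k$-subsets;
\item\label{it:lin} $d$ is even and $G=\PSL_d(3)$, acting on $1$-spaces or on hyperplanes;
\item\label{it:orth} $G$ has socle $\mathrm{P}\Omega_d^\varepsilon(3)$, the set $\Omega$ is an orbit of non-singular $1$-spaces, and $G$ does not contain the reflections in the members of $\Omega$.
\end{enumerate}
Conversely, for $d>8$, the groups in parts~\eqref{it:lin} and~\eqref{it:orth} satisfy $2d-10\le\rc(G)\le2d+1$, and hence $\rc(G)=2\log_3n+O(1)$.
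\end{theorem}

The groups in part~\eqref{it:alt} are large-base, and satisfy $\rc(G)\ge m-3$ by~\cite{Cherlin}. The family in part~\eqref{it:orth} appears to be new. The coefficient of $\log n$ in Theorem~\ref{thm:1} cannot be lowered, since $\GL_d(2)$ has relational complexity $d$ on $1$-spaces (see~\cite[Theorem~A]{FKR}).

The second theorem covers all of the O'Nan--Scott families.

\begin{theorem}\label{thm:2}
There is an absolute constant $C$ with the following property. Let $G$ be a primitive group of degree $n$ that is not large-base.
\begin{enumerate}
\item\label{it:reg} If $G$ has a regular normal subgroup, or is of simple or compound diagonal type, then $\rc(G)\le\log n+2$.
\item\label{it:prod} Otherwise, write $G\le K\wr\Sym(\ell)$ in product action, where $\ell\ge1$, the group $K$ is almost simple and primitive of degree $m$ with socle $T$, and $G$ has socle $T^\ell$. If $T$ is $\PSL_d(3)$ on $1$-spaces or hyperplanes, or $\mathrm{P}\Omega^\varepsilon_d(3)$ on non-singular $1$-spaces, then
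$$\rc(G)\le2\log_3n+C\ell.$$
In all other cases, $\rc(G)\le\log n+C\ell(\log m)^{2/3}$.
\end{enumerate}
For each $\ell$, there are groups as in part~\eqref{it:prod}, with $m$ arbitrarily large, for which $\rc(G)\ge2\log_3n-C\ell$.
\end{theorem}

Since $\log n=\ell\log m$, the error terms in part~\eqref{it:prod} are $o(\log n)$ as $m\to\infty$, uniformly in $\ell$. Thus, given $\epsilon>0$, every primitive group that is not large-base satisfies $\rc(G)\le(2+\epsilon)\log_3n+2$, unless it is as in part~\eqref{it:prod} with $K$ in a finite list. We do not determine the best constant for those finitely many $K$ as $\ell\to\infty$. Nor do we claim that part~\eqref{it:reg} is sharp for non-affine groups.

The main difficulty lies in the actions of classical groups on subspaces. For $\PGL_d(q)$ on $k$-spaces with $2\le k\le d/2$, it is shown in~\cite[Theorem~C]{FKR} that
\begin{equation}\label{eq:FKR}
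k(d-k)+1\le\rc(\PGL_d(q))\le(k+1)d-2k+2.
\end{equation}
These bounds differ by a factor of about two when $k=d/2$. Our third theorem shows that the lower one is asymptotically correct as $k\to\infty$, and exact when $q=2$ and $k\ge 8$.

\begin{theorem}\label{thm:3}
Let $G=\PGL_d(q)$ act on the $k$-spaces of $\F_q^d$, where $k\le d/2$.
\begin{enumerate}
\item If $q>2$ and $k\ge4$, then $\H(G)=k(d-k)+d-1$.
\item If $q=2$ and $k\ge8$, then $\H(G)=k(d-k)$ and $\rc(G)=k(d-k)+1$.
\end{enumerate}
\end{theorem}

Following Kelsey and Roney-Dougal~\cite{KR}, we work in the matrix algebra as well as in the group. They bound the length of every chain of stabilizers. We use the stronger property of independence, which allows us to replace witnesses by linear combinations and so to reduce to a nilpotent algebra. Theorems~\ref{thm:1} and~\ref{thm:2} depend on the classification of the finite simple groups, while Theorem~\ref{thm:3} does not.

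\subsection{Structure of the paper}
Section~\ref{sec:basic} contains two general lemmas. In Section~\ref{sec:sub} we bound independent sets of subspaces and prove Theorem~\ref{thm:3}. Section~\ref{sec:iso} gives the sharper bounds needed for pairs of subspaces and for totally isotropic subspaces, and Section~\ref{sec:three} treats $1$-spaces over $\F_3$. Theorem~\ref{thm:1} is proved in Section~\ref{sec:as}, and Theorem~\ref{thm:2} in Section~\ref{sec:other}.

\section{Independent sets and subgroups}\label{sec:basic}

We use the notion of independence for all actions, faithful or not, and write $G_{(\Lambda)}$ for the pointwise stabilizer of $\Lambda$. Let $\len(G)$ be the greatest length of a chain of subgroups of $G$. By~\cite{CST}, we have $\len(G)=\len(N)+\len(G/N)$ for $N\unlhd G$, and $\len(\Sym(\ell))<3\ell/2$. The next lemma is in the spirit of~\cite[Section~2]{GLS}.

\begin{lemma}\label{l:sub}
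Let $\Lambda$ be independent for $G$, and let $K\le G$.
\begin{enumerate}
\item If $\Lambda_0\subseteq\Lambda$, then $\Lambda\setminus\Lambda_0$ is independent for $G_{(\Lambda_0)}$.
\item Some subset of $\Lambda$ of size at least $|\Lambda|-\log|G:K|$ is independent for $K$. If $K\unlhd G$, then $\log|G:K|$ may be replaced by $\len(G/K)$. In particular, $|\Lambda|\le\len(G)$.
\item $\len(G)\le\len(K)+\log|G:K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Along an ascending chain of subgroups $X$, the index $|X:X\cap K|$ does not decrease, and it is at most $|G:K|$. At a step where $X\cap K$ stays the same, this index at least doubles; if $K\unlhd G$, then $XK/K$ also grows. This proves (3).

For (2), let $\Lambda'\subseteq\Lambda$ be minimal with $K_{(\Lambda')}=K_{(\Lambda)}$. Then $\Lambda'$ is independent for $K$. Adding the other points one at a time gives a chain of length $|\Lambda\setminus\Lambda'|$ between $G_{(\Lambda')}$ and $G_{(\Lambda)}$, all of whose terms have the same intersection with $K$. Now apply the first paragraph.
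\end{proof}

Our lower bounds come from a device that is used in~\cite[Section~5]{dVGS} for affine groups.

\begin{lemma}\label{l:parity}
Let $G$ have index $2$ in $\widehat G\le\Sym(\Omega)$, and let $\Lambda\subseteq\Sigma\subseteq\Omega$. Suppose that $\widehat G_{(\Sigma)}=1$ and that, for each $\lambda\in\Lambda$, some $g_\lambda\in\widehat G\setminus G$ fixes $\Sigma\setminus\{\lambda\}$ pointwise. Then $\rc(G)\ge|\Lambda|$.
\end{lemma}

\begin{proof}
Let $I$ list the points of $\Sigma$, choose $s\in\widehat G\setminus G$, and put $J=I^s$. The only element of $\widehat G$ mapping $I$ to $J$ is $s$. A subtuple of $I$ of length $|\Lambda|-1$ omits some $\lambda\in\Lambda$, and so $g_\lambda s\in G$ maps it to the corresponding subtuple of $J$.
\end{proof}

\section{Independent sets of subspaces}\label{sec:sub}

Throughout this section $V=\F_q^d$, endomorphisms act on the right, and $\Lambda$ is a set of subspaces of dimension at most $k$ that is independent for $\GL(V)$. We extend our terminology by calling an endomorphism $x$ a \defn{witness} for $U\in\Lambda$ if $U$ is the only member of $\Lambda$ that is not $x$-invariant. Witnesses for distinct members are linearly independent, because the endomorphisms leaving a given subspace invariant form a vector space.

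\subsection{A first bound}
For $q>2$, the following is essentially contained in~\cite[Section~3]{KR}.

\begin{lemma}\label{l:crude}
Suppose that the members of $\Lambda$ span a subspace $P$ of dimension $p$. Then $|\Lambda|\le\kappa p$, where $\kappa=k$ if $q=2$ and $\kappa=k+1$ otherwise.
\end{lemma}

\begin{proof}
Choose $U_1,\dots,U_r\in\Lambda$ so that the sums $P_i=U_1+\dots+U_i$ increase strictly from $P_0=0$ to $P_r=P$, and put $a_i=\dim P_i/P_{i-1}$. Build a basis of $P$ by taking $a_i$ vectors from $U_i$ at the $i$th step. An endomorphism of $P$ leaving every $U_i$ invariant maps each basis vector into a prescribed space of dimension at most $k$. So these endomorphisms form a space of dimension at most $kp$. This space contains the restrictions of the witnesses for the other members of $\Lambda$, whence $|\Lambda|\le r+kp\le(k+1)p$.

Let $q=2$. Once an invertible map of this kind is given on $P_{i-1}$, the number of ways to extend it to $P_i$ is at most $2^{a_i(k-a_i)}|\GL_{a_i}(2)|\le2^{ka_i-1}$. Hence these maps form a group of order at most $2^{kp-r}$, and Lemma~\ref{l:sub} gives $|\Lambda|\le kp$.
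\end{proof}

\subsection{The algebra generated by the witnesses}
For real $x\ge0$, put
$$
\Phi_k(x)=\int_0^x\min(k,y/2)\,dy=\begin{cases}x^2/4&\text{if }x\le2k,\\ k(x-k)&\text{if }x\ge2k.\end{cases}
$$
This function is increasing, and $\Phi_k(x)\le x^2/4$. Our aim is the following result.

\begin{proposition}\label{p:lin}\leavevmode
\begin{enumerate}
\item If the members of $\Lambda$ span a subspace of dimension $p$, then $|\Lambda|\le\Phi_k(p)+3p$.
\item If $4\le k\le d/2$, then $|\Lambda|\le k(d-k)+d-1$.
\item If $8\le k\le d/2$ and $q=2$, then $|\Lambda|\le k(d-k)$.
\end{enumerate}
\end{proposition}

We start with a bound of a classical type, which we prove by the method of leading terms.

\begin{lemma}\label{l:mantel}
Let $N$ be a nilpotent algebra of $w\times w$ matrices over a field. Then $\dim N/N^2\le w^2/4$.
\end{lemma}

\begin{proof}
We may assume that $N$ is strictly upper triangular. Give the position $(a,b)$, for $a<b$, the weight $2^b-2^a$. These weights are distinct. The \emph{leading position} of a non-zero matrix is the position of its non-zero entry of least weight. If $x$ and $y$ have leading positions $(a,b)$ and $(b,c)$, then $xy$ has leading position $(a,c)$, because the weights add.

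Let $E_1$ and $E_2$ be the sets of leading positions of elements of $N$ and of $N^2$. Then $|E_1\setminus E_2|=\dim N/N^2$, and the graph on $\{1,\dots,w\}$ with edge set $E_1\setminus E_2$ has no triangle. By Mantel's theorem it has at most $w^2/4$ edges.
\end{proof}

We now set up some notation. Choose a witness $x_U\in\GL(V)$ for each $U\in\Lambda$, and let $A$ be the unital algebra that they generate. Let
$$0=V_0<V_1<\dots<V_s=V$$
be a composition series of the $A$-module $V$. Let $t$ be the number of isomorphism types of $1$-dimensional composition factors, and let $d_1$ be the sum of the dimensions of all the composition factors of dimension at least $2$. Then $t+d_1\le d$. If $q=2$ then $t\le1$, since the $x_U$ are invertible.

\begin{lemma}\label{l:gens}
There is $S\subseteq\Lambda$ with $|S|\le2d_1+t-1$ such that $\{x_U\mid U\in S\}$ generates the unital algebra $A/\rad(A)$.
\end{lemma}

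\begin{proof}
Generation is unaffected by extending scalars to the algebraic closure. There $A/\rad(A)$ becomes a product of matrix algebras, of degrees $b_1,\dots,b_u$ say. Of these, $t$ have degree $1$ and come from the $1$-dimensional composition factors. The degrees of the others sum to at most $d_1$.

By a theorem of Blumenthal and First~\cite[Theorem~1.1]{BF}, which corrects earlier work of Laffey, every generating set of a full matrix algebra of degree $b\ge2$ over a field has a generating subset of size at most $2b-1$. Choose such a subset of the witnesses for each $b_i\ge2$. Together they generate a subalgebra that projects onto every factor. Such a subalgebra is a product of diagonally embedded matrix algebras, and any larger subalgebra has more simple components. So at most $u-1$ further witnesses are needed. The total is at most $\sum_{b_i\ge2}(2b_i-1)+u-1\le2d_1+t-1$.
\end{proof}

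By Wedderburn's principal theorem, the unital algebra generated by $\{x_U\mid U\in S\}$ contains a semisimple subalgebra $L$ with $A=L\oplus\rad(A)$. Every member of $\Lambda\setminus S$ is an $L$-submodule of $V$, and every $V_i/V_{i-1}$ is a simple $L$-module. Let $\mathfrak n$ be the algebra of all endomorphisms $y$ with $V_iy\le V_{i-1}$ for every $i$. It is nilpotent, contains $\rad(A)$, and is an $L$-bimodule.

The next lemma removes composition factors from the top of $V$, at a cost of $k$ members of $\Lambda$ for each factor.

\begin{lemma}\label{l:top}
Let $0\le r\le s$. There are a subset $\Lambda_r$ of $\Lambda\setminus S$ with $|\Lambda_r|\ge|\Lambda|-|S|-k(s-r)$, and an $L$-submodule $C$ with $V=V_r\oplus C$, such that each $U\in\Lambda_r$ has a witness $y_U$ (relative to $\Lambda_r$) that lies in $\mathfrak n$ and vanishes on $C$.
\end{lemma}

\begin{proof}
For $r=s$, take $\Lambda_s=\Lambda\setminus S$ and $C=0$, and let $y_U$ be the component of $x_U$ in $\rad(A)$. We pass from $r$ to $r-1$. Put $V'=V_{r-1}\oplus C$. Then $V/V'$ is a simple $L$-module, and $Vy_U=V_ry_U\le V_{r-1}$.

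Suppose first that every member of $\Lambda_r$ lies in $V'$. Let $M$ be an $L$-complement to $V'$ in $V$, and let $\pi$ be the projection onto $V'$ along $M$. Then $\pi y_U$ agrees with $y_U$ on $V'$ and has image in $V_{r-1}$, so it is a witness in $\mathfrak n$. It vanishes on $C\oplus M$, and we take $\Lambda_{r-1}=\Lambda_r$.

Suppose now that some $U_0\in\Lambda_r$ does not lie in $V'$. Choose a simple $L$-submodule $M$ of $U_0$ outside $V'$, so that $V=V'\oplus M$. The space $Y=U_0\cap V_{r-1}$ has dimension at most $k-1$, and $My_U\le Y$ for $U\ne U_0$. Now $\mathrm{Hom}_{\F_q}(M,Y)$ is a left $L$-module, isomorphic to a sum of $\dim Y$ copies of the simple module $M^*$. Hence the submodule generated by the restrictions $y_U|_M$, for $U\ne U_0$, is generated by at most $k-1$ of them, say those with $U\in\Pi$. Put $\Lambda_{r-1}=\Lambda_r\setminus(\Pi\cup\{U_0\})$. For $U\in\Lambda_{r-1}$ there are $c_W\in L$ such that
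$$y_U-\sum_{W\in\Pi}c_Wy_W$$
vanishes on $M$. This element lies in $\mathfrak n$ and vanishes on $C$. It is a witness for $U$, since each $c_Wy_W$ leaves every member of $\Lambda_{r-1}$ invariant. In both cases we replace $C$ by $C\oplus M$.
\end{proof}

\begin{lemma}\label{l:bottom}
Let $w=\dim V_r$, and let $w_0$ be the number of $1$-dimensional composition factors of $V_r$. Then $|\Lambda_r|\le(w^2+w_0^2)/8$.
\end{lemma}

\begin{proof}
Let $N\le\mathfrak n$ be the non-unital algebra generated by the sets $Ly_UL$, for $U\in\Lambda_r$. It kills $C$, so it acts faithfully on $V_r$. By Lemma~\ref{l:mantel}, $\dim N/N^2\le w^2/4$.

A subset of a nilpotent algebra $N$ that spans $N/N^2$ generates $N$. For each $U\in\Lambda_r$, the sets $Ly_WL$ with $W\ne U$ leave $U$ invariant, so they do not generate $N$. Thus the images of the $y_U$ form an irredundant generating set of the $L$-bimodule $N/N^2$, which therefore has at least $|\Lambda_r|$ composition factors.

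Let $e$ be the sum of the identities of those simple components of $L$ that are isomorphic to $\F_q$. Then $\dim V_re=w_0$, and $eNe$ acts faithfully on $V_re$. The element $e$ acts as the identity on both sides of a $1$-dimensional $L$-bimodule. So the number of $1$-dimensional composition factors of $N/N^2$ is at most
$$\dim eNe/eN^2e\le\dim eNe/(eNe)^2\le w_0^2/4,$$
again by Lemma~\ref{l:mantel}. The other factors have dimension at least $2$, whence $2|\Lambda_r|\le w^2/4+w_0^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{p:lin}$]
The last three lemmas show that, for every $r$,
\begin{equation}\label{eq:master}
|\Lambda|\le2d_1+t-1+k(s-r)+\frac{w^2+w_0^2}{8}.
\end{equation}
Suppose that $k\le d/2$. Take $r$ maximal with $w\le2k$, and put $\delta=2k-w$ and $w_1=w-w_0$. Then $s-r=d-w-\sigma$, where $\sigma=\sum_{i>r}(\dim V_i/V_{i-1}-1)$. The maximality of $r$ gives $\sigma\ge\delta$. Also $\sigma\ge(d_1-w_1)/2$, because $a-1\ge a/2$ for $a\ge2$. Hence
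$$k(s-r)\le k(d-w)-\frac{k\delta}2-\frac{k(d_1-w_1)}4.$$
Next,
$$\frac{w^2+w_0^2}8=\frac{w^2}4-\frac{w_1(w+w_0)}8\le\frac{w^2}4-\frac{kw_1}4+\frac{\delta w_1}8.$$
Finally, $k(d-w)+w^2/4=k(d-k)+\delta^2/4$, and $\delta^2/4+\delta w_1/8\le\delta(\delta+w)/4=k\delta/2$. Substituting in~\eqref{eq:master}, we obtain
\begin{equation}\label{eq:main}
|\Lambda|\le k(d-k)+t-1+\left(2-\frac k4\right)d_1.
\end{equation}
Parts (2) and (3) follow, using $t+d_1\le d$ and $t\le1$ respectively.

We also have $|\Lambda|\le\Phi_k(d)+2d$ for every $k$: use~\eqref{eq:main} if $k\le d/2$, and~\eqref{eq:master} with $r=s$ otherwise. For part (1), choose at most $p$ members of $\Lambda$ with the same span $P$ as $\Lambda$. The witnesses for the other members preserve $P$, so those members are independent for $\GL(P)$, and there are at most $\Phi_k(p)+2p$ of them.
\end{proof}

\subsection{Proving Theorem~\ref{thm:3}}
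The upper bounds on the height are in Proposition~\ref{p:lin}. For the lower bounds we extend a construction from~\cite[Section~3]{KR}. Take a basis $a_1,\dots,a_{d-k},b_1,\dots,b_k$ of $V$ and, for $\gamma\in\{0,1\}$, put
$$U_{ij}^\gamma=\langle a_i+\gamma b_j\rangle+\langle b_l\mid l\ne j\rangle.$$
For non-zero scalars $\lambda_i$ and $\mu_j$, the map $a_i\mapsto\lambda_ia_i+\sum_jx_{ij}b_j$, $b_j\mapsto\mu_jb_j$ fixes $U_{ij}^\gamma$ if and only if $x_{ij}=\gamma(\lambda_i-\mu_j)$. Taking all $\lambda_i$ and $\mu_j$ equal to $1$, and a single $x_{ij}$ non-zero, shows that the $k(d-k)$ spaces $U_{ij}^0$ are independent. For $q=2$, the theorem now follows from~\eqref{eq:rch} and~\eqref{eq:FKR}.

Let $q>2$. Choose a spanning tree of the complete bipartite graph on the $a_i$ and the $b_j$, and adjoin $U_{ij}^1$ for each of its $d-1$ edges $a_ib_j$. The witnesses above still serve for the pairs that are not edges of the tree. Given an edge $a_ib_j$, delete it, and let the diagonal entries be $1$ on one component and some $\zeta\notin\{0,1\}$ on the other. Set every off-diagonal entry other than $x_{ij}$ to zero. Then $x_{ij}=0$ gives a witness for $U^1_{ij}$, and $x_{ij}=\lambda_i-\mu_j$ gives a witness for $U^0_{ij}$. Hence $\H(G)\ge k(d-k)+d-1$.\qed

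\section{Pairs of subspaces and totally isotropic subspaces}\label{sec:iso}

The actions in this section have smaller degree than Proposition~\ref{p:lin} alone allows for. We make up the difference by keeping track of the span of the subspaces.

\subsection{Pairs of subspaces}

\begin{lemma}\label{l:pairs}
Let $V=\F_q^d$ and $1\le k<d/2$. Let $\Lambda$ be a set of pairs $(U,W)$ of subspaces with $\dim U=\dim V/W=k$ that is independent for $\GL(V)$.
\begin{enumerate}
\item $|\Lambda|\le k(2d-3k)+6d$.
\item $|\Lambda|\le2\kappa d$, where $\kappa$ is as in Lemma~$\ref{l:crude}$.
\item If $(q,k)=(3,1)$, then $|\Lambda|\le3d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair, select a component that is moved by its witness. The selected subspaces are distinct and form an independent set. So the selected $U$ are independent in $V$, and the annihilators of the selected $W$ are independent $k$-spaces in $V^*$. Lemma~\ref{l:crude} now gives (2). Let $P$ be the sum of all the first components and let $Q$ be the intersection of all the second components.

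We prove (1). If $k\ge d/6$, then $d^2/4\le k(2d-3k)$, and we apply Proposition~\ref{p:lin}(1) to the set of all selected subspaces. So let $k<d/6$. If both $\dim P$ and $\dim V/Q$ are at most $d-k/2$, the same result gives
$$|\Lambda|\le2\Phi_k(d-k/2)+6d=k(2d-3k)+6d.$$
By duality we may therefore assume that $p=\dim P>d-k/2$. Choose at most $d$ pairs whose first components span $P$. As in Lemma~\ref{l:crude}, the endomorphisms of $V$ leaving these components invariant form a space of dimension at most $kp+(d-p)d\le3kd/2$. This space contains the witnesses for the other pairs, so $|\Lambda|\le d+3kd/2\le d+k(2d-3k)$.

For (3), choose at most $2d$ pairs whose first components span $P$ and whose second components intersect in $Q$. Their pointwise stabilizer acts diagonally on $P\oplus V/Q$. Each character that occurs takes values $\pm1$ and is a composition factor of $V$, so the induced group has order at most $2^d$. The kernel of this action fixes every pair, and Lemma~\ref{l:sub} gives the result.
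\end{proof}

\subsection{Totally isotropic subspaces}
In this subsection $q\in\{2,3\}$, and vector spaces over $\F_q$ carry a non-degenerate bilinear form that is alternating or symmetric.

\begin{lemma}\label{l:lenGL}
There is an absolute constant $c$ such that $\len(\GL_a(q))\le\frac12a^2\log q+ca$ for all $a$.
\end{lemma}

\begin{proof}
For $q=2$, Solomon and Turull~\cite[Theorem~1]{ST} determine the length in terms of the length of a Borel subgroup and the rank; their formula gives $\len(\GL_a(2))\le a(a+1)/2$. For $q=3$, we count the prime factors of $3^{a(a-1)/2}\prod_{i\le a}(3^i-1)$. For $r\in\{2,5\}$, the exponent of $r$ in $3^i-1$ exceeds its exponent in $i$ by at most $2$, so these two primes contribute $O(a)$. The primes greater than $5$ contribute at most $\frac12a(a+1)\log_73$. Finally, $1+\log_73<\log3$.
\end{proof}

\begin{lemma}\label{l:span}
Let $\Gamma$ be a group of isometries of a space $X$ of dimension $x$. Suppose that $X$ is spanned by a family of $\Gamma$-invariant subspaces $U$ with $\dim U\le k$ and $[U,\Gamma]\le U^\perp$. Then
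$$\len(\Gamma)\le\tfrac12\Phi_k(x)\log q+cx.$$
\end{lemma}

\begin{proof}
We use induction on $x$, and may assume that $\Gamma\ne1$. Then one of the spaces $[U,\Gamma]$ is non-zero, and it is invariant and totally isotropic. Let $Z$ be a minimal non-zero invariant subspace of it, and put $a=\dim Z$. Choose a member $U$ of the family that does not lie in $Z^\perp$. By minimality $Z\cap U^\perp=0$, so $U=Y\oplus(U\cap Z^\perp)$ for some $Y$ of dimension $a$. The form pairs $Y$ and $Z$ perfectly, and hence $C=Y\oplus Z$ is non-degenerate.

Let $N$ be the kernel of the action of $\Gamma$ on $Z$, so that $\Gamma/N\le\GL_a(q)$. Since $N$ is trivial on $X/Z^\perp$, we have
$$[Y,N]\le D:=U\cap U^\perp\cap Z^\perp.$$
Here $\dim D\le k-a$. Moreover $D\cap Z=0$ and $D\oplus Z$ is totally isotropic, so $\dim D\le x/2-a$. Put $\mu=\min(k,x/2)$. Then the subgroup $\Gamma_0$ that is trivial on $C$ has index at most $q^{a(\mu-a)}$ in $N$. By Lemmas~\ref{l:sub}(3) and~\ref{l:lenGL},
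$$\len(\Gamma)\le\len(\Gamma_0)+(a\mu-a^2/2)\log q+ca.$$

The group $\Gamma_0$ acts faithfully on $C^\perp$. If $U$ is any member of the family and $U'$ is its orthogonal projection to $C^\perp$, then $[U',\Gamma_0]=[U,\Gamma_0]\le U^\perp\cap C^\perp\le U'^\perp$. These projections are $\Gamma_0$-invariant and span $C^\perp$, so induction applies to $\Gamma_0$. The result follows, since
\[\Phi_k(x)-\Phi_k(x-2a)\ge\int_0^{2a}(\mu-y/2)\,dy=2a\mu-a^2.\qedhere\]
\end{proof}

\begin{proposition}\label{p:iso}
Let $\dim V=d$, and let $\Lambda$ be a non-empty set of totally isotropic $k$-spaces that is independent for the isometry group of $V$. Then
$$|\Lambda|\le(kd-3k^2/2)\log q+O(d).$$
\end{proposition}

\begin{proof}
Let $P$ be the span of $\Lambda$, and put $R=P\cap P^\perp$ and $\rho=\dim R$. Then $\dim P\le d-\rho$. Let $R_0$ be the intersection of $R$ with all members of $\Lambda$. Choose $\Lambda_0\subseteq\Lambda$, of size at most $\dim P+\rho\le d$, whose members span $P$ and meet $R$ in $R_0$. Let $\Gamma$ be the group induced on $P/R_0$ by the isometries that fix every member of $\Lambda_0$. By Lemma~\ref{l:sub}, $|\Lambda|\le d+\len(\Gamma)$.

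Lemma~\ref{l:span} applies to the group induced on $P/R$, a non-degenerate space of dimension at most $d-2\rho$. We next bound the order of the kernel of the action of $\Gamma$ on $P/R$. The dual of $R/R_0$ has a basis of at most $\rho$ functionals $f_i$, where $f_i$ vanishes on $U_i\cap R$ for some $U_i\in\Lambda_0$. An element $g$ of the kernel is determined by the functionals $v\mapsto f_i(vg-v)$ on $P$, and the $i$th of these vanishes on $U_i$. So the kernel has order at most $q^{\rho(d-\rho-k)}$. Therefore
$$|\Lambda|\le\beta\log q+O(d),\qquad\text{where }\beta=\tfrac12\Phi_k(d-2\rho)+\rho(d-\rho-k).$$

If $k\ge d/4$, put $\eta=d/2-k$, so that $0\le\eta\le d/4$. Then
$$\beta\le\frac{d^2}8+\rho\eta-\frac{\rho^2}2\le\frac{d^2}8+\frac{\eta^2}2\le\frac{d^2}8+\frac{d\eta}2-\frac{3\eta^2}2=kd-\frac{3k^2}2.$$
If $k<d/4$ and $\rho<k/2$, then
$$\beta=\frac{k(d-k)}2+\rho(d-2k-\rho)\le\frac{k(d-k)}2+\frac{k(d-2k)}2=kd-\frac{3k^2}2.$$
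Finally, if $k<d/4$ and $\rho\ge k/2$, then Proposition~\ref{p:lin}(1) gives $|\Lambda|\le\Phi_k(d-k/2)+3d=kd-3k^2/2+3d$.
\end{proof}

\section{Some classical groups with $q=3$}\label{sec:three}

Let $V=\F_3^d$ carry a non-degenerate alternating or symmetric form $(\ ,\ )$. We regard any set of $1$-spaces as a graph, in which two distinct $1$-spaces are adjacent when they are not orthogonal. An isometry fixing every member of such a set acts on each as $\pm1$, and the sign is constant on connected components.

\subsection{Isotropic $1$-spaces}

\begin{lemma}\label{l:isopoints}
A set $\Lambda$ of isotropic $1$-spaces that is independent for the isometry group has size at most $3d/2$.
\end{lemma}

\begin{proof}
Let $P$ be the span of $\Lambda$, and choose $\mathcal B\subseteq\Lambda$ with direct sum $P$. Put $p=|\mathcal B|$, and let $i$ be the number of isolated vertices of $\mathcal B$. These lie in $P^\perp$, so $i\le d-p$. Hence $\mathcal B$ has at most $i+(p-i)/2\le d/2$ components, and its pointwise stabilizer induces on $P$ a group of order at most $2^{d/2}$. By Lemma~\ref{l:sub}, $|\Lambda|\le p+d/2$.
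\end{proof}

\subsection{Orthogonal groups without the reflections}
For the rest of the section the form is symmetric and $d>8$. Let $T=\mathrm{P}\Omega(V)$, and let $\Omega$ be a $T$-orbit of non-singular $1$-spaces. After scaling the form, $\Omega=\{\langle v\rangle\mid(v,v)=1\}$. A similarity with multiplier $-1$ does not preserve $\Omega$, so a group $G$ with socle $T$ that acts on $\Omega$ lies in $\mathrm{PO}(V)$. We represent its elements by isometries.

For $\langle v\rangle\in\Omega$, let $\tau_v$ be the reflection $x\mapsto x-2(x,v)v$. These reflections are conjugate under $T$, and $\mathrm{PO}(V)/T$ is an elementary abelian $2$-group. So they lie in a single coset of $T$, and $G$ contains either all of them or none.

\begin{lemma}\label{l:noref}
There are sets $\Lambda\subsetneq\Sigma\subseteq\Omega$ such that $|\Lambda|=2d-10$, the pointwise stabilizer of $\Sigma$ in $\mathrm{PO}(V)$ is trivial, and for each $\lambda\in\Lambda$ some $\tau_v$ fixes $\Sigma\setminus\{\lambda\}$ pointwise. Consequently, if $G$ does not contain the $\tau_v$, then $\rc(G)\ge2d-10$.
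\end{lemma}

\begin{proof}
Write $V=\langle v_1\rangle\perp\dots\perp\langle v_{d-5}\rangle\perp Y$ with $(v_i,v_i)=1$, and let $r\in Y$ be a non-zero singular vector. Let $\Lambda$ consist of all the $\langle v_i\rangle$ and $\langle v_i+r\rangle$. Let $\Sigma$ consist of $\Lambda$ together with the members of $\Omega$ that lie in $r^\perp\cap Y$. The reflection in either of $v_i$ and $v_i+r$ moves the span of the other, and fixes the rest of $\Sigma$.

We have $r^\perp\cap Y=\langle r\rangle\perp Y_0$ with $Y_0$ non-degenerate of dimension $3$. The space $Y_0$ has an orthogonal basis $e_1,e_2,e_3$ whose norms are all $1$ or all $-1$. So it is spanned by vectors $y$ of norm $1$: the $e_i$ in the first case, and the $e_i\pm e_j$ in the second. Let $g$ be an isometry fixing $\Sigma$ pointwise. For each such $y$, it fixes $\langle y\rangle$ and $\langle y\pm r\rangle$, and so it is scalar on $\langle y,r\rangle$. Replacing $g$ by $-g$ if necessary, we find that $g$ fixes $r$, each $y$, and each $v_i$. Thus $g$ is trivial on $r^\perp$, and has the form $x\mapsto x+\gamma(x,r)r$. This is an isometry only when $\gamma=0$. The last assertion follows from Lemma~\ref{l:parity}, with $\widehat G=\langle G,\tau_v\rangle$.
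\end{proof}

\subsection{Orthogonal groups with the reflections}
The set $\Lambda$ above is independent for any group containing the $\tau_v$, so the height is of no use in bounding the relational complexity of such a group. We argue directly with tuples.

\begin{proposition}\label{p:ref}
If $G$ contains the reflections $\tau_v$, then $\rc(G)\le3d/2+2$.
\end{proposition}

\begin{proof}
Let $m=\rc(G)$, and assume that $m\ge3$. There are $I,J\in\Omega^m$ with $I\sim_{m-1}J$ and $I\not\sim_mJ$. The entries of $I$ are distinct; let $\Lambda$ be the set that they form, and let $\lambda'$ be the entry of $J$ corresponding to $\lambda\in\Lambda$. Choose $g_\lambda\in G$ mapping $\mu$ to $\mu'$ for all $\mu\in\Lambda\setminus\{\lambda\}$. It does not map $\lambda$ to $\lambda'$. So, for any $\lambda_0\in\Lambda$, the elements $g_\lambda g_{\lambda_0}^{-1}$ show that $\Lambda\setminus\{\lambda_0\}$ is independent.

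Let $P$ be the span of $\Lambda$, and put $R=P\cap P^\perp$ and $\rho=\dim R$. Let $\Lambda_1,\Lambda_2,\dots$ be the components of $\Lambda$. Their images span mutually orthogonal subspaces $\overline P_i$ of $P/R$. Hence the $\overline P_i$ are non-degenerate, and $P/R$ is their direct sum. Put $n_i=\dim\overline P_i$, so that $\sum n_i+2\rho\le d$.

Let $\mathcal B_i$ be a maximal connected subset of $\Lambda_i$ that is linearly independent modulo $R$. It spans $\overline P_i$. Indeed, otherwise some edge of $\Lambda_i$ joins a vertex inside its span modulo $R$ to a vertex outside, and the latter is adjacent to a member of $\mathcal B_i$. Two adjacent members of $\Omega$ have a singular Gram matrix, and so $n_i\ne2$.

Let $c_2$ be the number of components with $n_i=1$ and $|\Lambda_i|=2$, let $c_3$ be the number with $n_i=1$ and $|\Lambda_i|\ge3$, and let $c'$ be the number with $n_i\ge3$. Then
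\begin{equation}\label{eq:a}
c_2+c_3+3c'+2\rho\le d,\qquad m\ge\sum n_i+c_2+2c_3.
\end{equation}

We claim first that
\begin{equation}\label{eq:b}
m\le\sum n_i+\rho+c_2+c_3+c'+1.
\end{equation}
Extend $\bigcup\mathcal B_i$ to a set $\mathcal B\subseteq\Lambda$ with direct sum $P$. Then $|\mathcal B|=\sum n_i+\rho$, and each $\mathcal B\cap\Lambda_i$ is connected. We may assume that there is some $\lambda_0\in\Lambda\setminus\mathcal B$. The members of $\Lambda\setminus\mathcal B$ are orthogonal to the isolated vertices of $\Lambda$, so they lie in the span of the other members of $\mathcal B$. On that span the pointwise stabilizer of $\mathcal B$ induces a group of order at most $2^{c_2+c_3+c'}$. Lemma~\ref{l:sub}, applied to $\Lambda\setminus\{\lambda_0\}$, gives~\eqref{eq:b}.

We claim next that
\begin{equation}\label{eq:c}
c_2\le2\rho+1.
\end{equation}
A component counted by $c_2$ has the form $\{\langle v\rangle,\lambda\}$, where $\lambda=\langle v+r\rangle$ and $0\ne r\in R$. It spans a $2$-space with radical $\langle r\rangle$. As $I\sim_2J$, the corresponding entries of $J$ span a $2$-space with a $1$-dimensional radical $\langle r'\rangle$. If $\mu$ lies outside this component, then $g_\mu$ maps $\langle r\rangle$ to $\langle r'\rangle$. Suppose that $g_\lambda$ does so too. Then the preimage of $\lambda'$ under $g_\lambda$ is a $1$-space of $\langle v,r\rangle$ other than $\langle v\rangle$, $\langle r\rangle$ and $\lambda$, so it is $\langle v-r\rangle$. Now $\tau_v$ maps $\lambda$ to $\langle v-r\rangle$ and fixes the rest of $\Lambda$. Hence $\tau_vg_\lambda\in G$ maps $I$ to $J$, a contradiction.

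Thus $g_\lambda$ does not map $\langle r\rangle$ to $\langle r'\rangle$. Choose one $\lambda$ in this way for each of the $c_2$ components, and call one of them $\lambda_0$. The elements $g_\lambda g_{\lambda_0}^{-1}$ show that the radicals $\langle r\rangle$ of the other $c_2-1$ components are distinct and independent for $\GL(V)$. They lie in $R$, so Lemma~\ref{l:crude} gives~\eqref{eq:c}.

Comparing~\eqref{eq:a} and~\eqref{eq:b} gives $c_3\le\rho+c'+1$. With~\eqref{eq:c} we get $c_2+c_3\le3\rho+c'+2$, and therefore
$$2(c_2+c_3+c'-\rho)=(c_2+c_3+3c'+2\rho)+(c_2+c_3-c'-4\rho)\le d+2.$$
Since $\sum n_i\le d-2\rho$, inequality~\eqref{eq:b} now yields $m\le3d/2+2$.
\end{proof}

\section{Almost simple groups having large relational complexity}\label{sec:as}

We first prove the analogue of Theorem~\ref{thm:1} for the height.

\begin{proposition}\label{p:height}
Let $G$ be an almost simple primitive group of degree $n$ with socle $T$. Then $\H(G)\le\log n+O((\log n)^{2/3})$, unless one of the following holds:
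\begin{enumerate}
\item[(a)] $T=\Alt(m)$, acting on $k$-subsets;
\item[(b)] $T=\PSL_d(3)$, acting on $1$-spaces or hyperplanes;
\item[(c)] $T=\mathrm{P}\Omega^\varepsilon_d(3)$, acting on an orbit of non-singular $1$-spaces.
\end{enumerate}
\end{proposition}

Throughout the proof we write $\nu=\log n$. Any finite set of groups, including the sporadic groups, may be ignored.

\subsection{Reduction to classical groups of large dimension}
Let $T=\Alt(m)$ with $m$ large. Whiston~\cite{Whiston} proved that a subset of $\Sym(m)$ in which no element lies in the subgroup generated by the others has size at most $m-1$. Applying this to a set of witnesses gives $\H(G)\le m-1$. If (a) fails, then a point stabilizer is transitive on $\{1,\dots,m\}$, and $n\ge\frac12\binom m{\lfloor m/2\rfloor}$ by~\cite[Theorems~5.2A and~5.2B]{DM}. So $\H(G)\le\nu+O(\log\nu)$.

Let $T$ be of Lie type of rank $r$ over $\F_q$, where $q=p^f$. Gill and Liebeck~\cite{GL} proved that every irredundant base of $G$ has length at most $177r^8+\log f$. An independent set extends to an irredundant base, and $f=O(\nu)$. So the result holds when $r$ is bounded.

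We may thus assume that $T$ is classical, with natural module $V$ of dimension $d$ over a field $F$, and that $d$ exceeds any given constant. Here $|F|=q^2$ in the unitary case and $|F|=q$ otherwise. We have $|\mathrm{Out}(T)|=O(df)$ and $n\ge q^{d-2}$; see~\cite[Chapter~5]{KL}. By Lemma~\ref{l:sub}, $\H(G)\le\H(T)+O(\log\nu)$, so it is enough to bound $\H(T)$.

By Aschbacher's theorem (see~\cite{KL}), a point stabilizer $G_\alpha$ lies in one of the classes $\mathcal C_1,\dots,\mathcal C_8,\mathcal S$. The class $\mathcal C_1$ gives the actions in the next two subsections.

\subsection{Actions on subspaces}
After passing to $V^*$ or to orthogonal complements, $\Omega$ is an orbit of $k$-spaces with $k\le d/2$. If $T$ is not linear, these are totally singular, non-degenerate, or non-singular of dimension $1$. By the order formulae in~\cite[Section~4.1]{KL},
$$\nu\ge D\log|F|-O(1),\qquad D=\begin{cases}kd-3k^2/2-k/2&\text{for totally singular spaces, $T$ not linear},\\ k(d-k)&\text{otherwise.}\end{cases}$$
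In particular, $D\ge kd-2k^2$ and $kd=O(\nu)$.

If $(|F|,k)=(3,1)$, then either (b) or (c) holds, or Lemma~\ref{l:isopoints} gives $\H(T)\le3d/2\le(d-2)\log3\le\nu$. Assume that $(|F|,k)\ne(3,1)$. Then the number $\kappa$ of Lemma~\ref{l:crude}, taken over $F$, satisfies $\kappa\le k\log|F|$.

Suppose that $k\le\sqrt d$. Then $k^2\le(kd)^{2/3}$, and Lemma~\ref{l:crude} gives
$$\H(T)\le\kappa d=\frac\kappa k(kd-2k^2)+2\kappa k\le\nu+O(k^2)=\nu+O(\nu^{2/3}).$$

Suppose that $k>\sqrt d$. Then $d\le(kd)^{2/3}$, so it suffices to show that $\H(T)\le\nu+O(d)$. Proposition~\ref{p:lin}(1) gives $\H(T)\le k(d-k)+3d$. This is enough if $D=k(d-k)$. It is also enough if $|F|\ge4$, since $2(kd-3k^2/2)\ge k(d-k)$. In the remaining case $q\le3$, the group $T$ is symplectic or orthogonal, and the subspaces are totally isotropic for its non-degenerate bilinear form. Here Proposition~\ref{p:iso} applies.

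\subsection{Actions on pairs of subspaces}
Here $T=\PSL_d(q)$, and $\Omega$ consists of the pairs $(U,W)$ with $\dim U=\dim V/W=k<d/2$ and either $U\le W$ or $V=U\oplus W$. In both cases $\nu\ge k(2d-3k)\log q$. If $k>\sqrt d$, then Lemma~\ref{l:pairs}(1) gives $\H(T)\le\nu+O(d)$. If $k\le\sqrt d$ and $(q,k)\ne(3,1)$, then Lemma~\ref{l:pairs}(2) gives $\H(T)\le\nu+O(k^2)$. As before, both errors are $O(\nu^{2/3})$. If $(q,k)=(3,1)$, then Lemma~\ref{l:pairs}(3) gives $\H(T)\le3d\le(2d-3)\log3\le\nu$.

\subsection{The remaining actions}
Suppose first that $T=\mathrm{Sp}_d(q)$, with $q$ even, acts on quadratic forms. The quadratic forms whose polar form is a scalar multiple of the symplectic form make up a $T$-module of dimension $d+1$. An independent set of vectors is linearly independent, and $n\ge q^d/4$. So $\H(T)\le d+1\le\nu+3$.

In all other cases, put $X=T_\alpha$. We have $\H(T)\le1+\len(X)$, and we show that $\len(X)\le\nu$. The orders of the geometric subgroups are given in~\cite[Chapter~4]{KL}, and the members of $\mathcal S$ satisfy $|X|\le\max\{|F|^{3d},(d+2)!\}$ by Liebeck's theorem~\cite[Theorem~5.2.4]{KL}. Since $d$ is large, it follows that either $|X|\le|T|^{2/5}$, or $X$ is the stabilizer of one of the following: a decomposition into two summands, a field extension of degree $2$, a structure over a subfield of index $2$, or a classical form.

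In the first case $\len(X)\le\log|X|\le\nu$. In the second, $|X|\le|T|^{1/2}q^{O(d)}$, and so $\log|X|\le\nu+O(d\log q)$. Moreover, $X$ has a classical composition factor of dimension at least $d/2$ over a field of order at least $\sqrt q$. Hence the odd part $|X|_{2'}$ of its order is at least $q^{c_0d^2}$ for an absolute constant $c_0>0$. Counting prime factors, we find that
$$\len(X)\le\log|X|-(1-\log_32)\log|X|_{2'}\le\nu$$
for large $d$. This completes the proof of Proposition~\ref{p:height}.\qed

\subsection{Proving Theorem~\ref{thm:1}}
By~\eqref{eq:rch} and Proposition~\ref{p:height}, we need only consider cases (a), (b) and (c), with $m$ or $d$ large.

In case (a), we may take $k\le m/2$. The group $\Sym(m)$ has relational complexity $2+\lfloor\log k\rfloor$ on $k$-subsets~\cite{CMS}, which leaves $G=\Alt(m)$.

In case (b), either $G=\PGL_d(3)$, or $d$ is even and $G=\PSL_d(3)$. By~\cite[Theorem~A]{FKR} the relational complexity is $d$ or $2d-2$, respectively.

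In case (c), we have $\nu=d\log3+O(1)$ and $\log3>3/2$. So Proposition~\ref{p:ref} excludes the groups containing the reflections. For the other groups, Lemma~\ref{l:noref} gives $\rc(G)\ge2d-10$, while Lemma~\ref{l:crude} and~\eqref{eq:rch} give $\rc(G)\le2d+1$. Finally, $\log_3n=d+O(1)$ in cases (b) and (c).\qed

\section{The other O'Nan--Scott families}\label{sec:other}

In this section we prove Theorem~\ref{thm:2}. We use the O'Nan--Scott theorem in the form given in~\cite{LPS}.

\subsection{Regular normal subgroups and diagonal groups}
The arguments here are short variants of those in~\cite{GLS}. Suppose that a permutation group $G$ has a regular normal subgroup $N$. Identify $\Omega$ with $N$, and let $\Lambda$ be an independent set containing $1$. The witness for $\lambda\ne1$ acts on $N$ as an automorphism, so $\lambda$ does not lie in the subgroup generated by $\Lambda\setminus\{\lambda\}$. Hence
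\begin{equation}\label{eq:reg}
\H(G)\le1+\len(N)\le1+\log n.
\end{equation}

If $G$ is of simple or compound diagonal type, then $G\le K\wr\Sym(b)$, where $K=T^a.(\mathrm{Out}(T)\times\Sym(a))$ for a non-abelian simple group $T$, and $n=|T|^{(a-1)b}$. The subgroup $K_1=T^a.(\mathrm{Out}(T)\times\Sym(a-1))$ has index $a$ in $K$, and it has a regular normal subgroup $T^{a-1}$. So $K_1\wr\Sym(b)$ has index $a^b$ in $K\wr\Sym(b)$, and has a regular normal subgroup $T^{(a-1)b}$. Some prime $p\ge5$ divides $|T|$, whence $\len(T)\le\log|T|-1$. By Lemma~\ref{l:sub} and~\eqref{eq:reg},
$$\H(G)\le1+(a-1)b\,\len(T)+b\log a\le1+\log n.$$
Part~\eqref{it:reg} of the theorem now follows from~\eqref{eq:rch}.

\subsection{Product actions}
Let $G\le K\wr\Sym(\ell)$ act on $\Delta^\ell$, as in part~\eqref{it:prod}. Given an independent set for $K^\ell$, assign to each of its points a coordinate in which that point is moved by its witness. The points assigned to one coordinate project injectively to an independent set for $K$. Hence $\H(K^\ell)\le\ell\,\H(K)$, and Lemma~\ref{l:sub} gives
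$$\H(G)\le\ell\,\H(K)+3\ell/2.$$
Since $G$ is not large-base, we may assume that $K$ is not in case (a) of Proposition~\ref{p:height}. In cases (b) and (c), for $d>8$, Lemma~\ref{l:crude} gives $\H(K)\le2d=2\log_3m+O(1)$. In all other cases $\H(K)\le\log m+O((\log m)^{2/3})$. As $n=m^\ell$, part~\eqref{it:prod} follows from~\eqref{eq:rch}.

It remains to construct the examples. Let $d>8$ be even, and let $T$ act on the orbit $\Delta$ of non-singular $1$-spaces from Section~\ref{sec:three}. Both $\tau_v$ and $-\tau_v$ have determinant $-1$, so $T$ has index $2$ in $K=\langle T,\tau_v\rangle$. Let $G$ be the subgroup of index $2$ in $K\wr\Sym(\ell)$ consisting of the elements $(x_1,\dots,x_\ell)\sigma$ with $x_1\cdots x_\ell\in T$. It contains $T\wr\Sym(\ell)$, and so it is primitive.

Take $\Lambda\subsetneq\Sigma\subseteq\Delta$ as in Lemma~\ref{l:noref}, and fix $\delta\in\Sigma\setminus\Lambda$. Let $\Sigma^*$ be the set of points of $\Sigma^\ell$ with at most one coordinate different from $\delta$, and let $\Lambda^*$ consist of those that have a coordinate in $\Lambda$. An element of $K\wr\Sym(\ell)$ that fixes $\Sigma^*$ pointwise fixes each coordinate position, and is therefore trivial. For each point of $\Lambda^*$, a reflection acting in a single coordinate fixes the rest of $\Sigma^*$, and this element lies outside $G$. By Lemma~\ref{l:parity},
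$$\rc(G)\ge|\Lambda^*|=\ell(2d-10)=2\log_3n-O(\ell).$$
This completes the proof of Theorem~\ref{thm:2}.\qed

\end{document}
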